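\documentclass[prl,amsmath,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Herm}{\mathrm{Re}\,}
\begin{document}

\title{Pair condensation of planckeon wormhole mouths on frustrated networks of finite range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the planckeon model of Licata, Tamburini and Fiscaletti, wormhole mouths form a lattice gas on a Ryu--Takayanagi surface. Mean-field theory suggests that pairing sharpens the thermal crossover of this gas into a phase transition. We prove that a transition occurs in the full quantum model on two-dimensional networks of large but fixed coordination, provided that neighbouring regions are well connected and form short odd cycles. The network may be sparse and irregular, and the density interaction may be as strong as the pairing. For sufficiently large coordination, long-range order extends from zero temperature to within any prescribed distance of an explicit temperature $T_*$. Above $T_*$, pair correlations decay exponentially if the network is locally dense or the density interaction vanishes. Frustration cannot be omitted: bipartite networks obey the same mean-field equations but have no condensate at any positive temperature. We also obtain the interacting correction to the Bekenstein entropy, with an error bound, and show that the condensate correlates arbitrarily distant regions on opposite sides of the bridge.
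\end{abstract}

\maketitle

\textbf{Keywords:} planckeons; ER=EPR conjecture; pair condensation; quantum Peierls argument; Bekenstein entropy.

\section{Introduction}

If geometry is built from entanglement, as the Ryu--Takayanagi formula and the ER=EPR conjecture suggest \cite{RT,MS}, then the phases of spacetime should be phases of the degrees of freedom on an entangling surface. Licata, Tamburini and Fiscaletti \cite{LTF} model these as planckeons, Planck-scale wormhole mouths that occupy the cells of the surface. They solve the free gas, which has only a crossover. They then add pair creation and a density interaction, and argue from a mean-field spectrum that a true transition results.

This step needs proof, because the surface is two-dimensional and fluctuations can destroy a mean-field condensate. Large range or coordination is known to make mean-field energies and free energies accurate \cite{LP,BH}, but that does not imply order at any fixed coordination. For classical Ising spins with Kac interactions, order was established by Cassandro and Presutti and by Bovier and Zahradn\'{\i}k \cite{Kac}. The standard quantum proofs of discrete symmetry breaking use reflection positivity \cite{FL}, the special structure of the XXZ ferromagnet \cite{Kennedy}, or weak quantum perturbations of a classical model \cite{PS,YL}. The planckeon Hamiltonian contains two non-commuting couplings of equal strength, and an irregular network has no reflections. Recently Heeney, Lis, Ryan and Ueltschi \cite{HLRU} proved a Simon--Lieb inequality that covers pair creation. It controls the disordered phase for zero or sufficiently small density interaction. We know of no earlier proof of order for the present model at finite range.

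In this paper we give such a proof, and it covers the whole mean-field ordered region as the coordination grows. The main tool is an estimate of the free-energy cost of a perturbation, with an error proportional to the size of the perturbed region rather than to the total area. Throughout, we take the model as given and do not test its gravitational interpretation.

Section 2 defines the networks and states the results. Section 3 derives them. Section 4 draws the consequences for the Bekenstein entropy and for correlations across the bridge.

\section{Planckeon networks and entanglement entropy}

A surface of area $\mathcal A$ is divided into $N=\mathcal A/a_0$ cells with occupations $n_i=a_i^\dagger a_i\in\{0,1\}$. Operators on different cells commute, since for fermions a symmetric pairing term would vanish identically. We set $k_B=1$ and $\eta=1/T$. The Hamiltonian is
\begin{equation}
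H=(\varepsilon-\mu)\sum_i n_i-\frac{\lambda}{2}\sum_{i,j}w_{ij}\,(a_i^\dagger a_j^\dagger+a_ja_i)+\frac g2\sum_{i,j}w_{ij}\,n_in_j ,\qquad \lambda>0,
\label{H}
\end{equation}
where $w_{ij}=w_{ji}\ge0$, $w_{ii}=0$ and $\sum_jw_{ij}=1$. This is the model of \cite{LTF} with both interactions normalized by the coordination. The factor $1/N$ used there suits the complete graph, but at fixed coordination it would make the pairing energy non-extensive.

The two sides of the bridge are in the state
\begin{equation}
|\psi\rangle=\cZ^{-1/2}\sum_m e^{-\eta E_m/2}\,|\psi_m\rangle\otimes|\psi_m\rangle,\qquad \cZ=\Tr e^{-\eta H},
\label{TFD}
\end{equation}
built from real eigenvectors of $H$. Its entanglement entropy $S$ is the entropy of the Gibbs state, whose averages we denote by $\langle\cdot\rangle$.

In terms of Pauli matrices $\sigma_i=(X_i,Y_i,Z_i)$, with $X_i=a_i+a_i^\dagger$ and $Z_i=1-2n_i$, one has up to a constant
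\begin{equation}
H=-\frac12\sum_{i,j}\sum_{\nu=x,y,z}w_{ij}J_\nu\,\sigma_i^\nu\sigma_j^\nu-h\sum_iZ_i,\qquad
J_x=-J_y=J=\frac\lambda2,\quad J_z=-\frac g4,\quad h=\frac{\varepsilon-\mu}2+\frac g4 .
\label{spin}
\end{equation}
The parity $\prod_iZ_i$ of the number of mouths is conserved. Condensation means long-range order of $X_i$, which is odd under this symmetry.

\medskip
\noindent\textbf{Geometry of the network.}
Let $k$ measure the coordination, and let $D$ be a fixed constant. We group the cells into two or more patches $B$, each of $\Omega\ge k$ cells. The patches are the vertices of a connected graph whose edges we call links; loops are allowed. The distance $d$ between two cells is the graph distance between their patches. We always assume:
\begin{itemize}
\item[(N1)] $w_{ij}\le D/k$, and $w_{ij}=0$ if $d(i,j)>D$.
\item[(N2)] At most $D(1+R)^2$ patches lie within distance $R$ of any patch.
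\end{itemize}
The network is \emph{dense} if $k=\Omega$. It is \emph{bipartite} if the cells form two classes and $w$ joins only opposite classes. It is \emph{frustrated} if the following hold:
\begin{itemize}
\item[(F1)] For each link $BB'$ there is a matrix $0\le\tilde w_{ij}\le w_{ij}$ on $B\times B'$ that lies within $k^{-1/6}$, in operator norm, of the matrix with all entries $1/(D\Omega)$.
\item[(F2)] Any two patches are separated by at most $D^\ell$ minimal cuts of $\ell$ links.
\item[(F3)] Every patch lies on a closed walk of odd length at most $D$.
\end{itemize}
Condition (F2) is the usual contour count, valid for example on square and triangular tori with equal sides.

For a dense frustrated network, take a square lattice of cells and join all pairs closer than $3L$. The patches are squares of side $L$, each linked to itself and to its four neighbours. For a sparse one, place the patches on a triangular lattice and join neighbours by arbitrary $k$-regular bipartite Ramanujan graphs, with weight $1/(6k)$ per edge. These graphs have second singular value at most $2\sqrt{k-1}$ and exist with $\Omega$ arbitrarily large \cite{MSS}. The same construction on an even square lattice of patches, with weight $1/(4k)$, is bipartite.

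Fix $\kappa\in[0,1]$ such that $w\ge-\kappa$ as a matrix; the choice $\kappa=1$ is always allowed. We assume
\begin{equation}
g>-2\lambda,\qquad \kappa g<2\lambda .
\label{window}
\end{equation}
This includes $|g|<2\lambda$ on every network. It ensures that $J_zw\le J-c$ as a matrix, with $c>0$.

\medskip
\noindent\textbf{The reference state.}
Define
\begin{equation}
\zeta=\frac{h}{J-J_z}=\frac{2(\varepsilon-\mu)+g}{2\lambda+g},\qquad
T_*=\frac\lambda2\,\frac{\zeta}{\artanh\zeta},
\label{Tstar}
\end{equation}
with $T_*=\lambda/2$ for $\zeta=0$ and $T_*=0$ for $|\zeta|\ge1$. The function $\mathcal K(r)=T\artanh(r)/r$ increases from $T$ to infinity on $[0,1)$. We use it to define a vector $m_*=(x_*,0,z_*)$ of length $r$, and we put $K=\mathcal K(r)$.

For $T<T_*$ we take
\begin{equation}
r=\tanh(\lambda r/2T)>|\zeta|,\qquad x_*=\sqrt{r^2-\zeta^2},\qquad z_*=\zeta,\qquad K=J .
\label{ordered}
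\end{equation}
For $T>T_*$ we take $x_*=0$, and $z_*$ is the solution of $[\mathcal K(|z|)-J_z]z=h$ with $K>J$. If $h=0$ it is $z_*=0$. Otherwise it exists and is unique because, on the range $\mathcal K(|z|)>J$, the modulus of the left side increases from a value below $|h|$ to infinity. In both cases
\begin{equation}
Km_*=(Jx_*,\,0,\,J_zz_*+h),
\label{MF}
\end{equation}
and the one-cell state $\rho_*\propto e^{\eta Km_*\cdot\sigma}$ has Bloch vector $m_*$. We write $\langle\cdot\rangle_*$ for averages in $\rho_*^{\otimes N}$.

\medskip
\noindent\textbf{The phase diagram.}
Let $x_B=\Omega^{-1}\sum_{i\in B}X_i$, and define $y_B$ in the same way. For every $\delta>0$ there are $k_0,c,C>0$, depending only on $\delta$, $D$, $\kappa$ and the couplings, for which the following statements hold at every area.

\emph{(I) On a frustrated network with $k\ge k_0$, for all $0<T\le T_*-\delta$ and all patches $B,B'$,}
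\begin{equation}
\big|\langle x_Bx_{B'}\rangle-x_*^2\big|\le Ck^{-1/18}.
\label{I}
\end{equation}

\emph{(II) If $g=0$, or if the network is dense with $k\ge k_0$, then for all $T\ge T_*+\delta$,}
\begin{equation}
0\le\langle X_iX_j\rangle\le Ce^{-c\,d(i,j)}.
\label{II}
\end{equation}

\emph{(III) On a bipartite network, for every $T>0$ there is $b>0$, which depends also on $\Omega$ but not on $N$, such that}
\begin{equation}
|\langle X_iX_j\rangle|\le2\,[1+d(i,j)]^{-b}.
\label{III}
\end{equation}

Statement (I) is the main result. The coordination stays fixed while the area and the distance between $B$ and $B'$ tend to infinity. The case $g=0$ of (II) also follows from \cite{HLRU}, and (III) is an application of the method of McBryan--Spencer and Koma--Tasaki \cite{KT}.

\section{Thermodynamics of the interacting planckeons}

Constants $c,C>0$ may change from line to line but never depend on $N$, $\Omega$ or $k$. They are uniform for $T\in(0,T_*-\delta]$, and for $T$ in a compact subinterval of $(T_*,\infty)$. For Hermitian $Q$ we define
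\begin{equation}
p_Q(t)=T\ln\big[\cZ^{-1}\Tr e^{-\eta(H-tQ)}\big].
\end{equation}

\medskip
\noindent\textbf{Local response of the network.}
Let $\Sigma$ be any nonempty set of patches. A \emph{probe} on $\Sigma$ is an operator
\[
Q=\text{const}+\sum_iq_iZ_i+\sum_{i\ne j}\sum_\nu q^\nu_{ij}\,\sigma_i^\nu\sigma_j^\nu
\]
with real symmetric coefficients and bounded range, supported within bounded distance of $\Sigma$. We require $|q_i|\le C$, $|q_{ij}^\nu|\le C/k$ and $\sum_j|q^\nu_{ij}|\le C$. We also require that, for $0\le t\le c$, all off-diagonal elements of $H-tQ$ in the occupation basis be non-positive. We claim that
\begin{equation}
p_Q(t)\le t\langle Q\rangle_*+C\,\Omega|\Sigma|\,\big(t^{3/2}+k^{-1/6}\big),\qquad 0\le t\le c .
\label{key}
\end{equation}
The proof has three steps and does not use (F1)--(F3).

\emph{Step 1: suppressing fluctuations.} We add weak random fields, a device familiar from spin glasses \cite{GG}. Put $\chi_i=e^{-\alpha d(i,\Sigma)}$, where $\alpha\in(0,1]$ is chosen in Step 2. This weight has a single value $\chi_B$ on each patch, and (N2) gives
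\begin{equation}
\sum_i\chi_i\le\sum_i\chi_i^{1/2}\le C\Omega|\Sigma| .
\label{sumchi}
\end{equation}
Let $\Theta_i=k^{-1/6}\chi_i$. Choose independent fields $\theta_i^x,\theta_i^z\in[\Theta_i,2\Theta_i]$ with density $f_i(\theta)=(2/\Theta_i)\sin^2(\pi\theta/\Theta_i)$, and denote their average by $\E$. The logarithmic derivative $f_i'/f_i$ has mean zero and variance $4\pi^2/\Theta_i^2$. For $0\le t'\le t$ consider
\[
H'=H-t'Q-\sum_i(\theta_i^xX_i+\theta_i^zZ_i),
\]
with Gibbs state $\rho$ and averages $\langle\cdot\rangle'$. Since $e^{-\eta H'}$ has real non-negative entries, the vectors $m_i=\langle\sigma_i\rangle'$ satisfy
\begin{equation}
m_i^x\ge0,\qquad m_i^y=0 .
\label{pos}
\end{equation}

Let $V=\sum_{j\in B}q_j\sigma_j^\nu$, with non-random coefficients obeying $|q_j|\le C/k$ and $\sum_j|q_j|\le C$. Let $\Xi$ be its susceptibility, the second derivative of $T\ln\Tr e^{-\eta(H'-bV)}$ at $b=0$. For $\nu=x,z$ we have $\Xi=\sum_jq_j\,\partial\langle V\rangle'/\partial\theta_j^\nu$. Integration by parts and Cauchy--Schwarz give
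\[
\E\,\Xi\le\|V\|\,\frac{2\pi}{\Theta_B}\Big(\sum_jq_j^2\Big)^{1/2}\le\frac{Ck^{-1/3}}{\chi_B}.
\]
For $\nu=y$, take moduli in the Dyson expansion in the occupation basis. This bounds $\Tr e^{-\eta(H'-bV)}$ by the trace with no $Y$ field and with $\theta_j^x$ replaced by $[(\theta_j^x)^2+b^2q_j^2]^{1/2}$. The two traces are even in $b$ and agree at $b=0$. Hence $\Xi\le\sum_jq_j^2m_j^x/\theta_j^x\le C/(k\Theta_B)$, and the same bound on $\E\,\Xi$ holds.

The variance obeys the standard inequality \cite{Harris}
\[
\mathrm{Var}\,V\le T\,\Xi+\tfrac12\big(\Xi\,\langle[V,[H',V]]\rangle'\big)^{1/2},
\]
which follows from $u\coth u\le1+|u|$ and Cauchy--Schwarz in the energy basis. The double commutator has norm at most $C\sum_jq_j^2\le C/k$. Thus $\E\,\mathrm{Var}\,V\le Ck^{-1/3}/\chi_B$, and for every cell $i$,
\begin{equation}
\E\Big|\sum_{j\in B}q_j\,\mathrm{Cov}(\sigma_i^\nu,\sigma_j^\nu)\Big|\le Ck^{-1/6}\chi_B^{-1/2}.
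\label{cov}
\end{equation}

\emph{Step 2: comparison with the reference state.} Put $\hat u_i=\sigma_i-m_*$ and $u_i=m_i-m_*$. By Eq.~(\ref{MF}),
\[
H=\text{const}-K\sum_im_*\cdot\sigma_i-\frac12\sum_{i,j,\nu}w_{ij}J_\nu\,\hat u_i^\nu\hat u_j^\nu .
\]
For a set $U$ of cells, let $\rho^U$ be obtained from $\rho$ by tracing out $U$ and inserting $\rho_*$ on each of its cells. Let $\mathcal F$ be the free-energy functional of $H'$, and let $\mathcal D_i$ be the relative entropy of the one-cell marginal $\rho_i$ with respect to $\rho_*$. The Gibbs variational principle and subadditivity of entropy give
\begin{equation}
0\ge\mathcal F(\rho)-\mathcal F(\rho^U)\ge T\sum_{i\in U}\mathcal D_i-\frac12\sum_{i\text{ or }j\in U}\sum_\nu w_{ij}J_\nu\langle\hat u_i^\nu\hat u_j^\nu\rangle'-C\mathcal E .
\label{reset}
\end{equation}
Here $\mathcal E=(t+k^{-1/6})\Omega|\Sigma|$ accounts for the probe and the fields.

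Take $U=\{i:\chi_i>b\}$ and integrate over $b\in(0,1)$. The two sums acquire the weights $\chi_i$ and $\max(\chi_i,\chi_j)$. By Eqs.~(\ref{sumchi}) and (\ref{cov}), replacing $\langle\hat u_i^\nu\hat u_j^\nu\rangle'$ by $u_i^\nu u_j^\nu$ costs at most $C\mathcal E$ on average. When $w_{ij}\ne0$, the weight $\max(\chi_i,\chi_j)$ is within a factor $e^{\alpha D/2}$ of $\sqrt{\chi_i\chi_j}$. We apply the matrix bounds $Jw\le J$ and $J_zw\le J-c$ to the vectors $\sqrt{\chi_i}\,u_i^\nu$, and use $u_i^y=0$. This yields
\begin{equation}
\E\sum_i\chi_i\Big[T\mathcal D_i-\frac J2(u_i^x)^2-\frac{J-c}2(u_i^z)^2\Big]\le C_0\,\alpha\,\E\sum_i\chi_i|u_i|^2+C\mathcal E ,
\label{weighted}
\end{equation}
with $C_0$ independent of $\alpha$.

To bound the bracket from below, note that a cell whose Bloch vector has length $\sqrt v$ has entropy
\begin{equation}
s(\sqrt v)=\ln2-\Psi(v),\qquad\Psi(v)=\sum_{l\ge1}\frac{v^l}{2l(2l-1)} .
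\label{s}
\end{equation}
Put $v=|m_i|^2$ and $v_*=r^2$. Since $T\Psi'(v_*)=K/2$,
\[
T\mathcal D_i=\frac K2|u_i|^2+T\big[\Psi(v)-\Psi(v_*)-\Psi'(v_*)(v-v_*)\big].
\]
For $l\ge2$, the corresponding Taylor remainder of $v^l$ is at least $(l-1)v_*^{l-2}(v-v_*)^2$, and hence at least $\frac l2v_*^{l-1}(v-v_*)^2$. Summing the series gives
\begin{equation}
T\mathcal D_i\ge\frac K2|u_i|^2+\frac{K-T}{4}\big(|m_i|^2-r^2\big)^2 .
\label{coercive}
\end{equation}
Above $T_*$ we have $K>J$, so the bracket in Eq.~(\ref{weighted}) is at least $c_0|u_i|^2$ for some $c_0>0$.

Below $T_*$ we have $K=J$, $K-T\ge\delta$ and $x_*\ge c$. Here the positivity (\ref{pos}) is essential. Together with $|m_i|^2-r^2=u_i^x(m_i^x+x_*)+u_i^z(m_i^z+z_*)$, it gives
\[
x_*|u_i^x|\le\big||m_i|^2-r^2\big|+2|u_i^z| .
\]
The bracket is therefore again at least $c_0|u_i|^2$, uniformly as $T\to0$. We now fix $\alpha$ with $C_0\alpha\le c_0/2$ and conclude that
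\begin{equation}
\E\sum_i\chi_i|u_i|^2\le C\mathcal E .
\label{close}
\end{equation}

\emph{Step 3: integration.} On the support of $Q$ we have $\chi_i\ge c$. Equations (\ref{cov}) and (\ref{close}) and Cauchy--Schwarz give
\[
\frac{d}{dt'}\,\E\,T\ln\Tr e^{-\eta H'}=\E\langle Q\rangle'\le\langle Q\rangle_*+C\Omega|\Sigma|\,(t+k^{-1/6})^{1/2}.
\]
Integrate from $0$ to $t$. Removing the fields at the two endpoints costs at most $Ck^{-1/6}\Omega|\Sigma|$. This proves Eq.~(\ref{key}).

\medskip
\noindent\textbf{From free energies to probabilities.}
A Peierls argument needs probabilities of measurement outcomes, and the Golden--Thompson inequality points the wrong way for this purpose. We use the following substitute, in which $\Herm A=(A+A^\dagger)/2$. For Hermitian $W$, $t>0$ and $0<\tau_0\le\eta$,
\begin{equation}
\ln\langle e^{t\tau_0W}\rangle\le\tau_0\Big[p_W(t)+\max_{0\le b\le t\tau_0}\big\|\Herm(e^{bW}He^{-bW})-H\big\|\Big].
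\label{holder}
\end{equation}
The proof is a time-dependent version of the complex rotation of \cite{KT}. It uses the inequality
\begin{equation}
\|e^A\|_p\le\|e^{\Herm A}\|_p ,
\label{bhatia}
\end{equation}
valid for every matrix $A$ and every Schatten norm \cite{Bhatia}.

The operator $e^{t\tau_0W}e^{-\tau_0H}$ is the time-ordered exponential of $A(\tau)=tW-e^{t\tau W}He^{-t\tau W}$ on $[0,\tau_0]$. Cut it into slices of length $\Delta$, multiply by $e^{-(\eta-\tau_0)H}$ and take the trace. Apply H\"older's inequality with exponent $\eta/\Delta$ for each slice and $\eta/(\eta-\tau_0)$ for the last factor. Using Eq.~(\ref{bhatia}) and letting $\Delta\to0$, we find
\[
\ln\Tr\big(e^{t\tau_0W}e^{-\eta H}\big)\le T\int_0^{\tau_0}\ln\Tr e^{\eta\Herm A(\tau)}\,d\tau+(1-T\tau_0)\ln\cZ ,
\]
which implies Eq.~(\ref{holder}).

Suppose that $W$ is a function of the $X_i$ in $\Sigma$ and changes by at most $C$ when one of them is flipped. In the $X$ basis, each Pauli term of $H$ is a multiple of a permutation matrix with phases. Conjugating it and taking the Hermitian part multiplies its entries by $\cosh(b\,\Delta W)$, where $\Delta W$ is the change of $W$. Only terms touching $\Sigma$ are affected. Below $T_*$ we may take $\tau_0=1/J$, and for $t\le1$ we obtain
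\begin{equation}
J\ln\langle e^{tW/J}\rangle\le p_W(t)+Ct^2\Omega|\Sigma| .
\label{convert}
\end{equation}

\medskip
\noindent\textbf{The condensate.}
We now prove (I). For a link $e=B_1B_2$, write $x_1,x_2,y_1,y_2$ for the patch averages. We want to test $x_1x_2$, but weakening the $XX$ coupling alone would violate the sign condition on probes. Odd cycles allow us to bound this perturbation by an admissible one. Define
\[
P_e=D\sum_{i\in B_1,\,j\in B_2}\tilde w_{ij}(X_iX_j-Y_iY_j),\qquad
\Pi_B=\Omega(x_B^2+y_B^2),\qquad G_e=\Pi_{B_1}+\Pi_{B_2}-2P_e .
\]
By (F1), up to errors of norm $C\Omega k^{-1/6}$,
\[
P_e\simeq\Omega(x_1x_2-y_1y_2),\qquad G_e\simeq\Omega\big[(x_1-x_2)^2+(y_1+y_2)^2\big].
\]
Along an odd closed walk through $B_1$, the alternating sum of the quantities $y_B+y_{B'}$ equals $2y_1$. Also $y_2=(y_1+y_2)-y_1$. All the $y_B$ commute, so $y_1y_2\ge-C_1\sum(y_B+y_{B'})^2$, where the sum runs over $e$ and the links of the walk. With the same range of summation, set
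\[
Q_e=\Omega x_*^2-P_e+C_1\sum_{e'}G_{e'} .
\]
It follows that
\begin{equation}
Q_e\ge\Omega(x_*^2-x_1x_2)-C\Omega k^{-1/6},\qquad\langle Q_e\rangle_*\le C\Omega k^{-1/6}.
\label{dominate}
\end{equation}

Let $\Gamma$ be any set of $\ell$ links. Then $Q=\sum_{e\in\Gamma}Q_e$ is a probe on the endpoints of $\Gamma$. Indeed, each patch enters boundedly many terms. The operators $\Pi_B$ have non-negative entries, and in $H-tQ$ the operators $P_e$ reduce each pairing amplitude $\lambda w_{ij}$ by at most $Ctw_{ij}$.

Take $W=\Omega\sum_{e\in\Gamma}(x_*^2-x_1x_2)$ and $t=k^{-1/9}$. The trace of the exponential is monotone in the operator order, so Eqs.~(\ref{key}), (\ref{convert}) and (\ref{dominate}) give
\[
\ln\langle e^{tW/J}\rangle\le C\Omega k^{-1/6}\ell .
\]
Measure all the $X_i$, and call a link \emph{broken} if $x_1x_2\le x_*^2-C_2k^{-1/18}$. For a sufficiently large constant $C_2$, Markov's inequality yields
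\begin{equation}
\Pr(\text{all links of }\Gamma\text{ are broken})\le e^{-\Omega k^{-1/6}\ell}\le e^{-k^{5/6}\ell}.
\label{peierls}
\end{equation}
The same argument with $Q=\Pi_B-\Omega x_*^2$ and $W=\Omega(x_B^2-x_*^2)$ gives
\begin{equation}
\Pr\big(x_B^2\ge x_*^2+C_2k^{-1/18}\big)\le e^{-k^{5/6}}.
\label{upper}
\end{equation}

If no path of unbroken links joins two distinct patches $B$ and $B'$, then some minimal cut between them is entirely broken. By (F2) this has probability at most $\sum_{\ell\ge1}(De^{-k^{5/6}})^\ell\le Ce^{-k^{5/6}}$. For large $k$ every unbroken link has $x_1x_2>0$, so an unbroken path forces $x_B$ and $x_{B'}$ to have the same sign.

Now apply Eq.~(\ref{upper}) to $B$, $B'$ and their neighbours. It bounds $|x_B|$ and $|x_{B'}|$ from above, and the first and last links of the path then bound them from below. Hence, with probability at least $1-Ce^{-k^{5/6}}$, both $x_B$ and $x_{B'}$ lie within $Ck^{-1/18}$ of the same value $\pm x_*$. This proves Eq.~(\ref{I}), including its case $B=B'$.

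\medskip
\noindent\textbf{The normal wormhole gas.}
We turn to (II). The Dyson expansion writes $\cZ\langle X_iX_j\rangle$, for $i\ne j$, as a positive integral over histories $n_l(\tau)\in\{0,1\}$ of period $\eta$. An \emph{event} is a simultaneous jump of two cells $l,m$ in the same direction, and has weight $\lambda w_{lm}d\tau$. There are also two unpaired jumps, the \emph{sources}, at $(i,0)$ and $(j,0)$. The diagonal part of $H$ supplies the usual Boltzmann factor.

We move the first source by a one-cell switching operation of the kind used in \cite{HLRU}. Put
\[
n_*=\frac{1-z_*}{2},\qquad E_*=\varepsilon-\mu+gn_*=2Kz_*,\qquad\bar n_l=\sum_mw_{lm}n_m .
\]
Suppose the source is at $(l,\tau)$ with $l\ne j$. Draw a constant auxiliary history $n'\in\{0,1\}$ with probability proportional to $e^{-\eta E_*n'}$. On exactly one side of $\tau$ we have $n_l\ne n'$. Follow that side to the next jump of $n_l$, which is an event with some cell $m$ at a time $\tau'$. Exchange $n_l$ and $n'$ on the interval $I$ just traversed. The event is deleted, and the source now sits at $(m,\tau')$.

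Given the old source, $m$ and $\tau'$, the operation can be inverted, because the old $n'$ is the new value of $n_l(\tau)$. The old weight, times the probability of $n'$, equals the new weight times
\begin{equation}
\lambda w_{lm}\,d\tau'\;\frac{e^{-E_*u}}{1+e^{-\eta E_*}}\;\exp\Big[\pm g\int_I(\bar n_l-n_*)\,d\tau\Big].
\label{step}
\end{equation}
Here $u$ is the time for which the new auxiliary history is occupied. For a given direction of the source, $u$ runs once over $(0,\eta)$ as $\tau'$ varies. Without its last factor, Eq.~(\ref{step}) therefore sums to $\lambda\tanh(\eta E_*/2)/E_*=J/K<1$.

We repeat the step $M=\lfloor d(i,j)/D\rfloor$ times with independent auxiliary histories. For a fixed final source, the histories have total weight at most $\cZ$, by H\"older's inequality. The first source has two possible directions, and the last factor in Eq.~(\ref{step}) is at most $e^{\eta|g|}$. Thus
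\[
\langle X_iX_j\rangle\le2\big(e^{\eta|g|}J/K\big)^M .
\]
This settles the case $g=0$. Since $K\ge T$, it also settles all sufficiently high temperatures. There remain dense networks with $T$ in a compact interval, on which $J/K\le1-c$.

In the original history, let $\mathcal N_B$ count the events that involve a cell within distance $D$ of $B$. Call $B$ \emph{bad} if
\[
\xi_B=\frac{\mathcal N_B}{\Omega}+\max_{l\in B}\int_0^\eta(\bar n_l-n_*)^2\,d\tau>\xi_0 .
\]
Each step changes one cell and deletes an original event involving it. Earlier steps therefore shift $\bar n_l$, for $l\in B$, by at most $D\mathcal N_B/\Omega$. In a patch that is not bad, the last factor in Eq.~(\ref{step}) is then at most $\exp[|g|(\sqrt{\eta\xi_0}+\eta D\xi_0)]$. Fix $\xi_0>0$ so small that
\[
\vartheta=\frac JK\exp\Big[|g|\big(\sqrt{\eta\xi_0}+\eta D\xi_0+\eta\xi_0\big)\Big]\le1-c .
\]
Sequences with at most $\xi_0M$ steps in bad patches contribute at most $2\vartheta^M$ to $\langle X_iX_j\rangle$.

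For any other sequence, let $\Sigma$ be the set of bad patches in which a step starts. The number of such steps is at most $\sum_{B\in\Sigma}\mathcal N_B$, so the original history satisfies
\begin{equation}
\Omega\sum_{B\in\Sigma}\xi_B\ge\frac{\xi_0}2\,\big(M+\Omega|\Sigma|\big).
\label{bad}
\end{equation}
To bound the weight of such histories for fixed $\Sigma$, choose cells $l_B\in B$ and use the probe
\[
Q=\sum_{B\in\Sigma}\Big[\Omega(\bar n_{l_B}-n_*)^2+\lambda\sum_{\{l,m\}}w_{lm}(a_l^\dagger a_m^\dagger+a_ma_l)\Big],
\]
where the inner sum runs over the pairs counted by $\mathcal N_B$. Its coefficients are admissible because $k=\Omega$, and $\langle Q\rangle_*\le C|\Sigma|$ because $x_*=0$.

Replacing $H$ by $H-tQ$ multiplies the weight of an event counted $p\le C$ times by $1+tp$, which is at least $e^{tp/2}$ for small $t$. Moreover $\Tr(X_iX_je^{-\eta(H-tQ)})\le\cZ e^{\eta p_Q(t)}$. We sum over the choices of $l_B$ and apply Markov's inequality and Eq.~(\ref{key}). The histories obeying Eq.~(\ref{bad}) then contribute at most
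\[
\Omega^{|\Sigma|}\exp\Big[-\frac{t\xi_0}4(M+\Omega|\Sigma|)+C\Omega|\Sigma|\big(t^{3/2}+\Omega^{-1/6}\big)\Big]\le e^{-c_1(M+\Omega|\Sigma|)},
\]
if we first fix $t$ small and then take $\Omega$ large.

Finally, order the patches of $\Sigma$ by first visit. Their successive distances, starting from $i$, add up to at most $DM$. By (N2), for any $b>0$ the number of possible sets of size $p$ is at most
\[
e^{bDM}\Big[\sum_{R\ge0}D(1+R)^2e^{-bR}\Big]^p .
\]
With $b=c_1/(2D)$ and $\Omega$ large, the sum over all $\Sigma$ is at most $e^{-c_1M/2}$. This proves Eq.~(\ref{II}).

\medskip
\noindent\textbf{Bipartite networks.}
Here every pair has one mouth in each class. The difference of the two populations is conserved, and it generates a continuous symmetry. Following \cite{KT}, let $d=d(i,j)\ge1$ and $0<b\le1$, and put
\[
\phi_l=b\max\Big\{0,\,\ln\frac{1+d}{1+d(l,i)}\Big\},\qquad W=\sum_l\pm\phi_ln_l ,
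\]
with opposite signs on the two classes. In $\Herm(e^WHe^{-W})$ each pairing amplitude is multiplied by $\cosh(\phi_l-\phi_m)$. By (N1) and (N2), this changes $H$ by at most $C\Omega b^2\ln(1+d)$ in norm.

For each of $a_iX_j$ and $a_i^\dagger X_j$, one choice of the overall sign of $W$ makes conjugation multiply the operator by $(1+d)^{-b}$. Equation (\ref{bhatia}) with $p=1$ then gives
\[
|\langle X_iX_j\rangle|\le2(1+d)^{-b+C\eta\Omega b^2}.
\]
The exponent is negative for small $b$, which proves (III).

\section{Wormhole correlations and Bekenstein information}

The condensate makes the thermodynamics singular. Couple a source $t$ to $W=\sum_iX_i$, which creates and removes single mouths. In the setting of (I), for large $k$, we have $\langle W^2\rangle\ge N^2x_*^2/2$. By parity, $W\ge Nx_*/2$ then has probability at least $x_*^2/8$. Equation (\ref{convert}) gives
\begin{equation}
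\liminf_{N\to\infty}\frac{p_W(t)}N\ge\frac{x_*}2\,|t|-Ct^2,\qquad|t|\le1 .
\label{cusp}
\end{equation}
Every limiting free energy per cell thus has a cusp at zero source, at fixed coordination. In the setting of (II), the susceptibility per cell stays bounded as $N\to\infty$, since it is at most $\eta\langle W^2\rangle/N$. The two regimes are therefore distinct phases.

The entanglement entropy follows from Eq.~(\ref{reset}). Take $t=0$, let $\Sigma$ contain all patches and let $U$ contain all cells. By Eqs.~(\ref{cov}) and (\ref{coercive}), the averaged right side is at least $-CNk^{-1/6}$. So the free energy per cell is within $Ck^{-1/6}$ of that of $\rho_*^{\otimes N}$, a quantitative form of the Lebowitz--Penrose limit \cite{LP}. For $T\ne T_*$ the latter is smooth in $T$, and by Eq.~(\ref{MF}) its derivative is $-s(r)$. The exact free energy is concave in $T$, so difference quotients with step $k^{-1/12}$ bound its derivative on both sides. With $a_0=4\,l_{\rm Pl}^2\ln2$ we obtain, at each fixed positive $T\ne T_*$ and uniformly in the area,
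\begin{equation}
S=\frac{\mathcal A}{4\,l_{\rm Pl}^2}\left[\frac{s(r)}{\ln2}+O(k^{-1/12})\right].
\label{BH}
\end{equation}

For $g=0$ and $T>T_*$, the leading term is the free lattice-gas entropy of \cite{LTF}. Below $T_*$ it depends only on $T/\lambda$, through Eq.~(\ref{ordered}). At half filling, $\mu=\varepsilon+g/2$, it equals the Bekenstein--Hawking value for $T>\lambda/2$. Just below that temperature it is reduced by the fraction $\frac32(1-T/T_*)$, to first order.

Equation (\ref{BH}) holds on bipartite networks too, so the leading area law cannot reveal a condensate. Correlations do reveal it. In the state (\ref{TFD}), with Gibbs state $\rho$ on each side, the correlation of real symmetric observables $P$ and $P'$ on opposite sides is $\Tr(\rho^{1/2}P\rho^{1/2}P')$. In terms of the Gibbs weights $p_m$,
\[
0\le\langle P^2\rangle-\Tr(\rho^{1/2}P\rho^{1/2}P)=\frac12\sum_{m,l}|P_{ml}|^2\big(\sqrt{p_m}-\sqrt{p_l}\big)^2\le\frac\eta8\langle[P,[H,P]]\rangle .
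\]
For $P=x_B$ the right side is at most $C\eta/\Omega$. Applying Cauchy--Schwarz to this non-negative quadratic form and using (I), we find
\begin{equation}
\langle\psi|\,x_B\otimes x_{B'}\,|\psi\rangle=x_*^2+O\big(k^{-1/18}+\eta/\Omega\big)
\label{bridge}
\end{equation}
for all patches $B$ and $B'$, however distant.

On a single side, the signs of $x_B$ and $x_{B'}$ are unbiased and agree with probability at least $1-Ce^{-k^{5/6}}$. Local measurements cannot increase mutual information. Any two distinct patches therefore share at least $\ln2-o(1)$ as $k\to\infty$, uniformly in their separation.

\section{Conclusions}

Pairing produces a phase transition of the planckeon gas on a two-dimensional surface at finite range and finite coordination. On frustrated networks the condensate fills the mean-field ordered region as $k$ grows, uniformly down to zero temperature. When such a network is dense, or when $g=0$, the transition is confined to a window that shrinks to $T_*$. On bipartite networks the predicted condensate is absent, so the mean-field argument of \cite{LTF} needs a condition on how the mouths are connected.

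The scale of the transition is the pairing strength, since $T_*\le\lambda/2$. It differs from the crossover scale $\varepsilon$ of the free gas. For $g=\mu=0$, raising the gap $\varepsilon$ lowers $T_*$, and for $\varepsilon\ge\lambda$ there is no condensate at any positive temperature.

Several questions remain open. We have not computed $k_0$, and our result does not cover nearest-neighbour triangulations of single cells. We have not proved that the window around $T_*$ contains a single critical point, nor extended (II) to sparse networks with $g\ne0$. Statement (III) leaves room for a Kosterlitz--Thouless transition without a condensate. Finally, the error in Eq.~(\ref{BH}) is proportional to the area, so a finer analysis is needed to test the logarithmic corrections proposed in \cite{LTF}.

\end{document}
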